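# The communication cost of over-the-air computation without channel knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frey, Bjelaković and Stańczak bounded the error of computing a function of a sum over a correlated sub-Gaussian fading channel. Their bound does not tend to zero when the fading of two users is correlated. In the same model we prove a bound that is smaller in every instance and tolerates arbitrary correlation between users. We then give a coded scheme whose cost is logarithmic, instead of quadratic, in the inverse accuracy. Finally, we prove a converse for arbitrary encoders. Together these results determine the cost of approximating a sum over the Rayleigh channel up to constant factors, jointly in the number of users, the accuracy, the confidence and any bounded signal-to-noise ratio (SNR).

## 1. Setting and previous results

### The model

We use the model of [1], with the peak power scaled to 1. There are $K$ users, $M$ slots and no feedback. The receiver observes

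$$Y(m)=\sum_{k=1}^K H_k(m)x_k(m)+N(m),\qquad |x_k(m)|\le 1 .$$

Nobody knows the fading realizations. Identify $\mathbb C$ with $\mathbb R^2$. The fading and noise are

$$H_k(m)=A_{k,m}R,\qquad N(m)=B_mR,$$

where $R$ has independent centered entries with $\mathbb E e^{\lambda R_i}\le e^{\lambda^2/2}$ for all real $\lambda$. The real and imaginary parts of each $H_k(m)$ have variance 1. Stacking the two-row matrices $A_{k,m}$ and $B_m$ gives matrices $A$ and $B$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

The *Rayleigh channel with SNR $\rho$* is the case in which all real and imaginary parts are independent Gaussians, and those of the noise have variance $1/\rho$.

User $k$ holds $u_k\in[0,d_k]$, where $\max_k d_k=1$. Put $d=\sum_k d_k$. The receiver wants $S=\sum_k u_k$. For $\varepsilon>0$ and $t\ge1$, a scheme is **$(\varepsilon,t)$-accurate** if

$$\mathbb P(|\hat S-S|\ge\varepsilon)\le e^{-t}\quad\text{for every input.}$$

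This covers the function class of [1]. Those functions have the form $f=F(\sum_k f_k(s_k))$, with bounded $f_k$ and $|F(a)-F(b)|\le\Phi(|a-b|)$ for a strictly increasing $\Phi$. Set $\Delta=\max_k(\sup f_k-\inf f_k)$ and $u_k=(f_k(s_k)-\inf f_k)/\Delta$. Then accuracy $\varepsilon$ for $S$ gives accuracy $\Phi(\Delta\varepsilon)$ for $f$. As in [1], $F$ is applied to the estimated sum. We therefore take $F$ to be defined on a closed interval and first project the estimate onto it.

### Previous results

In the scheme of [1], user $k$ sends $\sqrt{u_k}\,U_k(m)$, where the $U_k(m)$ are independent uniform signs. The receiver outputs

$$\hat S=\frac1{2M}\sum_m\big(|Y(m)|^2-\mathbb E|N(m)|^2\big).\tag{1}$$

In our units, Theorem 1 of [1] bounds $\mathbb P(|\hat S-S|\ge\varepsilon)$ by

$$2\exp\Big(-\frac{M\varepsilon^2}{16LV+D+4\varepsilon L}\Big)+2\exp\Big(-\frac{M\varepsilon^2}{L(256V+32\varepsilon)}\Big),\tag{2}$$

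where

$$L=(\sqrt d\,\|A\|+\|B\|)^2,\qquad V=\frac{(\sqrt d\,\|A\|_F+\|B\|_F)^2}{M},\qquad D=\Big(4\sqrt{2M}\,d\,\eta+\frac{4\|AB^T\|_F}{\sqrt M}\Big)^2.$$

Here $\eta=\|(A+A')(A-A')^T\|$, for a matrix $A'$ that generates fading with no correlation between users in the same real coordinate of a slot.

The symmetric part of $(A+A')(A-A')^T$ is $AA^T-A'A'^T$. So for standard Gaussian $R$, $\eta$ is at least the absolute value of any such correlation. The first term of (2) is at least $2\exp(-\varepsilon^2/(32d^2\eta^2))$. Hence any fixed correlation between two users keeps (2) bounded away from zero as $M\to\infty$.

To my knowledge, (2) is the best published bound for this model. The following is known in more special settings, for inputs in $[0,1]^K$.

- For independent fading and noise, Bjelaković, Frey and Stańczak [2] obtain cost $O((K+1/\rho)^2t/\varepsilon^2)$. At fixed SNR, (2) gives only $O(K^3t/\varepsilon^2)$.
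- Recent work develops further unbiased energy estimators [3, 4] and occupancy schemes [5]. The occupancy schemes have relative error of order $M^{-1/2}$ under ideal detection.
- On the Rayleigh channel, standard coded time division, which decodes every user, costs $O(K(1+1/\rho)^2(\log(2K+K/\varepsilon)+t))$.
- Lattice codes compute sums when the channel coefficients are known [6, 7].
- The lower bound in [1, Theorem 2] concerns only the estimator (1). The one in [5] concerns only Bernoulli activation. I know of no earlier matching converse for arbitrary encoders.

## 2. Results

For a map $\pi:[M]\to[K]$, let $A_\pi$ be the stack of the matrices $A_{\pi(m),m}$. Define

$$\beta=\max_\pi\|A_\pi\|^2,\qquad L_*=d\beta+\|B\|^2,\qquad V_*=\frac{\|A\|_F^2+\|B\|_F^2}{M}.$$

Then $\beta\le\|A\|^2$, $L_*\le L$ and $V_*\le V$.

Since $A_\pi$ contains one user per slot, $\beta$ does not see correlation between users within a slot. For example, circularly symmetric Gaussian fading that is independent between blocks of $b$ slots has $\beta\le b$, whatever the correlations inside a block.

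**Theorem 1.** Consider any channel in the model and any input.

(a) The unchanged scheme (1) satisfies

$$\mathbb P(|\hat S-S|\ge\varepsilon)\le2\exp\Big(-\frac{M\varepsilon^2}{L(23V_*+8\varepsilon)}\Big).$$

(b) If $|Y(m)|^2$ in (1) is replaced by $\min\{|Y(m)|^2,\ L_*(249V_*/\varepsilon+60)\}$, then

$$\mathbb P(|\hat S-S|\ge\varepsilon)\le2\exp\Big(-\frac{M\varepsilon^2}{L_*(249V_*+30\varepsilon)}\Big).$$

In (b), $L_*$ and $V_*$ may be replaced throughout by upper bounds.

Each bound is smaller than the second term of (2) alone, and $D$ has disappeared. Suppose, for instance, that all users share one Rayleigh fade, drawn afresh in each slot. Then (2) exceeds 1 for all $M$ and all $\varepsilon\le d$. Part (b) gives the same guarantee as for independent users.

The next theorem improves the dependence on $\varepsilon$. Let $\kappa$ and $\sigma^2$ be the largest squared row norms of $A$ and $B$. Then $1\le\kappa\le\beta$ and $\sigma\le\|B\|$.

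**Theorem 2.** There is an absolute constant $C$ with the following property. Choose $s\in[K]$ and put

$$G=\lceil K/s\rceil,\qquad w=(s\beta+\|B\|^2)(s\kappa+\sigma^2).$$

(a) For every channel in the model, an $(\varepsilon,t)$-accurate scheme exists if

$$M\ge C\,Gw\Big[\log\Big(2+\frac G\varepsilon\Big)+\frac t{1+\varepsilon}\Big].$$

(b) Suppose that the vectors $(H_1(m),\dots,H_K(m),N(m))$ are independent over $m$, and that each has a law invariant under permutations of the users. Then $G/\varepsilon$ may be replaced by $Gt/\varepsilon^2$.

The scheme in (a) needs only $\beta,\kappa,\sigma,\|B\|$ and the noise powers. The decoder in (b) also uses the channel law.

Let $M^*$ be the least $M$ for which an $(\varepsilon,t)$-accurate scheme exists on the Rayleigh channel, with inputs in $[0,1]^K$. This is the communication cost defined in [1].

**Theorem 3.** Let $K\ge1$, $0<\varepsilon\le K/16$ and $t\ge1$. Put $Q=1+K\rho$.

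(a) For $0<\rho\le\rho_0$, with constants depending only on $\rho_0$,

$$M^*\asymp\frac{Q}{\rho^2}\,\min\Big\{\frac{Qt}{\varepsilon^2},\ \ \log\Big(2+\frac{Qt}{\varepsilon^2}\Big)+\frac t{1+\varepsilon}\Big\}.$$

(b) For every $\rho>0$, $M^*\ge c\min\{K,\ K^2t/\varepsilon^2\}$ with an absolute constant $c>0$.

The upper bound uses only private random signs. The lower bounds allow unlimited randomness shared by all users and the receiver.

At any fixed SNR, part (a) reads

$$M^*\asymp K\log\Big(1+\frac{Kt}{\varepsilon^2}\Big)+\frac{Kt}{1+\varepsilon}.$$

The optimum can be polynomially smaller than all the earlier bounds at once. The table shows orders of growth.

| $(\rho,\varepsilon,t)$ | [1] | [2] | Decoding every user | $M^*$ |
|---|---|---|---|---|
| $(1,\sqrt K,\sqrt K)$ | $K^{5/2}$ | $K^{3/2}$ | $K^{3/2}$ | $K\log K$ |
| $(K^{-1/2},1,1)$ | $K^3$ | $K^2$ | $K^2\log K$ | $K^{3/2}\log K$ |
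| $(K^{-1},K^{-1/2},1)$ | $K^4$ | $K^3$ | $K^3\log K$ | $K^2\log K$ |

Theorem 3 also bears on correlated channels. Consider the class of channels with $\beta=O(1)$ and $\|B\|^2=O(1/\rho)$, which contains the Rayleigh channel. If $\varepsilon\ge\sqrt{Qt}$ or $\varepsilon\le Q^{0.49}$, Theorems 1(b) and 2(a) attain the order in Theorem 3(a) on the whole class. In these ranges, the worst-case cost over the class is therefore determined as well.

**Limitations.** I do not determine the full dependence on $\rho$ as $\rho\to\infty$, and I do not claim that the dependence on $\beta$ is optimal. The constants in Theorem 2 are large, and its code is not claimed to be computationally efficient.

## 3. Proof of Theorem 1

We use Chernoff's bound in the following form. Let $v,b,z>0$ and $\lambda=z/(2v+bz)$, so that $\lambda\le1/b$. If $\log\mathbb Ee^{\pm\lambda X}\le v\lambda^2$, then

$$\mathbb P(|X|\ge z)\le2\exp\Big(-\frac{z^2}{4v+bz}\Big).\tag{3}$$

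Indeed, $\lambda z-v\lambda^2=z^2(v+bz)/(2v+bz)^2$, and $(v+bz)(4v+bz)\ge(2v+bz)^2$.

The first lemma is a Hanson–Wright inequality with explicit constants. Its treatment of the off-diagonal part follows Ziemann [8].

**Lemma 1.** If $C$ is a symmetric matrix with $\|C\|\le1/15$, then

$$\log\mathbb E\exp(R^TCR-\mathbb ER^TCR)\le15\|C\|_F^2 .$$

*Proof.* Write $C=C_0+C_1$, where $C_0$ is the diagonal part.

Integrating $\mathbb P(|R_i|>z)\le2e^{-z^2/2}$ gives $\mathbb ER_i^{2j}\le2^{j+1}j!$. So for $|a|\le1/10$,

$$\log\mathbb Ee^{a(R_i^2-\mathbb ER_i^2)}\le\mathbb Ee^{aR_i^2}-1-a\,\mathbb ER_i^2\le\frac{8a^2}{1-2|a|}\le10a^2 .$$

By independence,

$$\log\mathbb E\exp\big(\tfrac32(R^TC_0R-\mathbb ER^TC_0R)\big)\le\tfrac{45}2\|C_0\|_F^2.$$

The form $R^TC_1R$ is centered and affine in each coordinate. Replacing the coordinates one at a time by independent standard Gaussians therefore cannot decrease $\mathbb E\exp(3R^TC_1R)$. The eigenvalues $\lambda_i$ of $3C_1$ sum to zero and satisfy $|\lambda_i|\le2/5$. Hence

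$$\log\mathbb Ee^{3R^TC_1R}\le\sum_i\big(-\tfrac12\log(1-2\lambda_i)-\lambda_i\big)\le\sum_i\frac{\lambda_i^2}{1-2|\lambda_i|}\le45\|C_1\|_F^2 .$$

Hölder's inequality with exponents $3/2$ and $3$ finishes the proof. ∎

**Proof of Theorem 1(a).** Write $Y(m)=\Xi_mR$, where

$$\Xi_m=\sum_k\sqrt{u_k}\,U_k(m)A_{k,m}+B_m.$$

By Cauchy–Schwarz, the stack $\Xi$ of these matrices satisfies $\|\Xi\|^2\le L$. Put $a_m=\mathbb E[|Y(m)|^2\mid U]$ and $c_m=\|\Xi_m\|_F^2$. The pairs $(a_m,c_m)$ are independent over $m$, and

$$0\le a_m\le c_m\le2L,\qquad \sum_m\mathbb Ec_m\le MV_*,\qquad \mathbb Ea_m=2S+\mathbb E|N(m)|^2.$$

For $|\lambda|\le1/(15L)$, Lemma 1 with $C=\lambda\Xi^T\Xi$ gives

$$\mathbb E[e^{\lambda\|Y\|^2}\mid U]\le\exp\sum_my_m,\qquad y_m=\lambda a_m+15\lambda^2Lc_m .$$

We have $|y_m|\le2|\lambda|c_m\le1$. Thus $\mathbb Ee^{y_m}\le\exp(\mathbb Ey_m+\mathbb Ey_m^2)$ and $y_m^2\le8\lambda^2Lc_m$. It follows that

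$$\log\mathbb Ee^{\lambda(\|Y\|^2-\mathbb E\|Y\|^2)}\le23\lambda^2LMV_* .$$

Apply (3) with $z=2M\varepsilon$ and $b=15L$. ∎

Truncation is a standard way to obtain sub-Gaussian mean estimates from independent samples; see Catoni [9]. Our samples are dependent. We bound the truncation error by an average over auxiliary random signs, which reduces the problem to a quadratic form in $R$.

**Lemma 2.** Let $x_k(m)=\sqrt{p_k(m)}\,U_k(m)$, with deterministic powers $p_k(m)\in[0,1]$ satisfying $\sum_kp_k(m)\le s$ for a real number $s$. Put

$$\Lambda=s\beta+\|B\|^2,\qquad \mu_m=2\sum_kp_k(m)+\mathbb E|N(m)|^2,\qquad \tau_m=\sum_kp_k(m)\|A_{k,m}\|_F^2+\|B_m\|_F^2 .$$

Let $0<\lambda\le1/(60\Lambda)$ and $Z_m=\min\{|Y(m)|^2,1/\lambda\}$. Then, for every $I\subseteq[M]$ and $\theta\in[-1,1]^I$,

$$\log\mathbb E\exp\Big(\lambda\sum_{m\in I}\theta_m(Z_m-\mu_m)\Big)\le249\lambda^2\Lambda\sum_{m\in I}\tau_m .$$

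*Proof.* Put $T_m=\sum_kp_k(m)|H_k(m)|^2+|N(m)|^2$, so that $\mathbb ET_m=\mu_m$. Given $R$, the variables $|Y(m)|^2$ are independent. Expanding in the signs shows that $|Y(m)|^2$ has conditional mean $T_m$ and conditional variance at most $2T_m^2$.

For $a\ge0$, $z=\min(a,1)$ and $|\theta|\le1$,

$$e^{\theta z}\le1+\theta z+z^2\le1+\theta a+(a-z)+z^2=1+\theta a+\min(a,a^2).$$

We also have $\min(a,3a^2)\le\log\cosh3a$ for all $a\ge0$. This holds at $a=1/3$. It extends to all $a$ because $(\log\cosh z)/z^2$ decreases and $(\log\cosh z)/z$ increases on $(0,\infty)$. Combining these facts,

$$\mathbb E[e^{\lambda\theta_mZ_m}\mid R]\le e^{\lambda\theta_mT_m}\cosh(3\lambda T_m)=\mathbb E_\xi\,e^{\lambda(\theta_m+3\xi_m)T_m},\tag{4}$$

where the $\xi_m$ are new independent uniform signs.

Let $W_m$ be the stack of the matrices $\sqrt{p_k(m)}A_{k,m}$, $k\in[K]$, and $B_m$. Then $T_m=\|W_mR\|^2$ and $\tau_m=\|W_m\|_F^2$. The stack $W$ of all the $W_m$ satisfies, for every vector $y$,

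$$\|Wy\|^2\le s\sum_m\max_k\|A_{k,m}y\|^2+\|By\|^2\le\Lambda\|y\|^2 .$$

In the last step, take $\pi(m)$ to be a maximizing user.

Fix $\xi$. Then $\lambda\sum_{m\in I}(\theta_m+3\xi_m)T_m=R^TCR$ with $C=W^T\Theta W$. Here $\Theta$ is diagonal, vanishes outside the rows belonging to $I$, and has norm at most $4\lambda$. Consequently

$$\|C\|\le4\lambda\Lambda\le\tfrac1{15},\qquad\|C\|_F^2\le\|W\|^2\|\Theta W\|_F^2\le16\lambda^2\Lambda\sum_{m\in I}\tau_m .$$

Multiply (4) over $m\in I$, apply Lemma 1, and average over $\xi$. The logarithm in the statement is then at most

$$240\lambda^2\Lambda\sum_{m\in I}\tau_m+\sum_{m\in I}\log\cosh(3\lambda\mu_m).$$

Finally, $\mu_m\le\tau_m\le2\Lambda$. So $\log\cosh(3\lambda\mu_m)\le\frac92\lambda^2\mu_m^2\le9\lambda^2\Lambda\tau_m$. ∎

**Proof of Theorem 1(b).** Use Lemma 2 with $p_k(m)=u_k$ and $s=d$. Then $\Lambda\le L_*$ and $\sum_m\tau_m\le MV_*$. Apply (3) with $z=2M\varepsilon$, $v=249ML_*V_*$ and $b=60L_*$. The resulting $1/\lambda$ is the stated clipping level. ∎

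## 4. Proof of Theorem 2

Each group of users sends lattice points whose sum is decoded, as in [6, 7]. The quantization residuals are sent in analog form, as in hybrid digital–analog coding [10]. Only powers add in our channel, so we use lattice points with entries in $\{0,1\}$. The next lemma is a version of the usual random Construction A argument.

**Lemma 3.** For every $n\ge1$ there is a subgroup $\mathcal L\subset\mathbb Z^{22n}$ such that:

1. every nonzero $z\in\mathcal L$ has $\|z\|_1>n$;
2. every word in $\{0,1\}^{2n}$ is the prefix of a word in $\mathcal L\cap\{0,1\}^{22n}$.

*Proof.* Take a prime $q\in(2^{7n+1},2^{7n+2})$ and a uniformly random $a\in\mathbb F_q^{22n}$. Let $\mathcal L=\{z:\langle a,z\rangle=0\bmod q\}$.

The number of integer vectors with $\|z\|_1\le n$ is at most $2^n\binom{23n}n\le(46e)^n<2^{7n}$. Each nonzero one lies in $\mathcal L$ with probability $1/q$. So property 1 fails with probability less than $1/2$.

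Let $a'$ consist of the last $20n$ coordinates of $a$. For nonzero $z\in\{0,1\}^{20n}$, the values $\langle a',z\rangle$ are uniform and pairwise independent. By Chebyshev's inequality, they miss a given residue with probability at most $q/(2^{20n}-1)$. They therefore miss some residue with probability at most $q^2/(2^{20n}-1)<1/2$. If they miss none, property 2 holds. ∎

If $\varepsilon\le t$, part (b) of the theorem follows from part (a). So in part (b) we assume $\varepsilon>t$.

Let $n$ be 25 times the square bracket in the relevant part of the theorem, rounded up. Then $n\ge14$, and

$$2^n\varepsilon\ge\max\{t,\sqrt{Gt}\}.\tag{5}$$

In (a), this follows from $2^n\varepsilon\ge(2\varepsilon+G)(1+t/(1+\varepsilon))\ge G+t$. In (b), it follows from $\varepsilon>t$ and $4^n\ge Gt/\varepsilon^2$.

We will use $O(Gwn)$ slots, in two phases. Restricting to a subset of the slots does not increase $\beta,\kappa,\sigma$ or $\|B\|$.

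### Representing the inputs

Define a linear functional on $\mathbb R^{22n}$ by

$$\ell(z)=\frac1n\Big(\sum_{i=1}^nz_i+\sum_{i=1}^n2^{-i}z_{n+i}\Big).$$

It satisfies $|\ell(z)|\le\|z\|_1/n$.

User $k$ writes $\lfloor nu_k\rfloor$ in unary with $n$ bits, followed by the first $n$ binary digits of the fractional part of $nu_k$. It extends this word to $c_k\in\mathcal L\cap\{0,1\}^{22n}$. Then

$$u_k=\ell(c_k)+2^{-n}u_k',\qquad u_k'\in[0,1].$$

It suffices to estimate each of $\sum_k\ell(c_k)$ and $2^{-n}\sum_ku_k'$ to accuracy $\varepsilon/2$, with failure probability at most $e^{-t}/2$.

### The analog phase

Apply Theorem 1(b) to the inputs $u_k'$, with accuracy $\varepsilon'=2^{n-1}\varepsilon$. Here $L_*\le G(s\beta+\|B\|^2)\le Gw$ and $V_*\le2G(s\kappa+\sigma^2)$. By (5),

$$\frac{L_*(249V_*+30\varepsilon')}{\varepsilon'^2}\le\frac{498G^2w}{\varepsilon'^2}+\frac{30Gw}{\varepsilon'}\le\frac{2052\,Gw}t .$$

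So $\lceil6200\,Gw\rceil$ slots give failure probability at most $2e^{-3t}\le e^{-t}/2$.

### The digital phase

Split the users into $G$ groups of size at most $s$. The groups transmit one after another. In its turn, user $k$ uses each bit of $c_k$ as its power for $r=\lceil2\cdot10^6w\rceil$ slots, with independent random signs. This phase takes $22nrG$ slots.

Let $z_g\in\mathcal L$ be the sum of the codewords in group $g$. The receiver clips as in Lemma 2, with $\lambda=50/r$. It averages $(Z_m-\mathbb E|N(m)|^2)/2$ over each run of $r$ slots. For each group this produces a vector $z_g+\zeta_g\in\mathbb R^{22n}$, where $\zeta_g$ is the error.

We have $\lambda\le1/(60\Lambda)$ and $\Lambda\tau_m\le2w$. So each run contributes at most $249(50/r)^2\cdot2wr\le1$ to the bound in Lemma 2. Take $\theta$ to be a constant sign on each run, and sum over all sign patterns. For every set $I$ of groups, this gives

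$$\mathbb E\exp\Big(100\sum_{g\in I}\|\zeta_g\|_1\Big)\le(2e)^{22n|I|}\le e^{44n|I|}.$$

Let $\mathcal Z_g\subset\mathcal L$ be the finite set of possible values of $z_g$. The receiver chooses $\hat z_g\in\mathcal Z_g$ nearest to $z_g+\zeta_g$ in $\ell_1$ distance, with a fixed rule for ties. Put $\gamma_g=\|\hat z_g-z_g\|_1/n$. Then

$$|\ell(\hat z_g)-\ell(z_g)|\le\gamma_g,\qquad n\gamma_g\le2\|\zeta_g\|_1,\qquad\gamma_g\in\{0\}\cup(1,\infty).$$

Hence $e^{n\gamma_g}\mathbf 1_{\gamma_g>0}\le e^{50n\gamma_g-49n}\le e^{100\|\zeta_g\|_1-49n}$. We obtain

$$\mathbb E\prod_{g\in I}\big(e^{n\gamma_g}\mathbf 1_{\gamma_g>0}\big)\le e^{-5n|I|}\quad\text{for every }I.\tag{6}$$

This estimate does not require the groups to be independent.

### Part (a)

The receiver uses $\sum_g\ell(\hat z_g)$.

If $\varepsilon\le1$, then by (6) some group is decoded wrongly with probability at most $Ge^{-5n}\le e^{-4n}\le e^{-t}/2$.

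Suppose $\varepsilon>1$. Expanding $\prod_g(1+e^{n\gamma_g}\mathbf 1_{\gamma_g>0})$ and using (6) gives

$$\mathbb Ee^{n\sum_g\gamma_g}\le(1+e^{-5n})^G\le e^\varepsilon.$$

Since $n\varepsilon\ge25t/2$, Markov's inequality yields

$$\mathbb P\Big(\sum_g\gamma_g\ge\frac\varepsilon2\Big)\le e^{\varepsilon-n\varepsilon/2}\le e^{-n\varepsilon/4}\le e^{-3t}\le\frac{e^{-t}}2.$$

This proves (a).

### Part (b)

With the smaller value of $n$, the biases of the groups could add up to more than $\varepsilon$. We remove them exactly.

By hypothesis, the slots are independent, and the law of $Y(m)$ depends only on the number of active users. So the $\hat z_g$ are independent, and the law of $\hat z_g$ depends only on $z_g$.

Fix $g$. Let $\Pi$ be the transition matrix from $z_g$ to $\hat z_g$ on $\mathcal Z_g$. Let $b(z)=\mathbb E_z\ell(\hat z_g)-\ell(z)$ be the bias when $z_g=z$. By (6),

$$\|\mathrm{Id}-\Pi\|_{\infty\to\infty}\le2e^{-5n}\le\tfrac12,\qquad\|b\|_\infty\le e^{-5n}.$$

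Thus $h_g=\Pi^{-1}b$ exists, and $\|h_g\|_\infty\le2e^{-5n}$. The receiver uses $\sum_g(\ell(\hat z_g)-h_g(\hat z_g))$. The error of group $g$,

$$X_g=\ell(\hat z_g)-h_g(\hat z_g)-\ell(z_g),$$

has mean $b(z_g)-(\Pi h_g)(z_g)=0$.

If $\gamma_g=0$, then $|X_g|\le2e^{-5n}$, so $\frac12X_g^2e^{6|X_g|}\le e^{-5n}$. Otherwise $|X_g|\le2\gamma_g$, so $\frac12X_g^2e^{6|X_g|}\le e^{14\gamma_g}\le e^{n\gamma_g}$. By Taylor's theorem and (6),

$$\mathbb Ee^{\theta X_g}\le1+2\theta^2e^{-5n}\qquad\text{for }|\theta|\le6.$$

Take $\theta=\pm6t/\varepsilon$, which is allowed because $\varepsilon>t$. By independence and the choice of $n$,

$$\mathbb P\Big(\Big|\sum_gX_g\Big|\ge\frac\varepsilon2\Big)\le2\exp\Big(-3t+72t\,\frac{Gt}{\varepsilon^2}e^{-5n}\Big)\le2e^{-5t/2}\le\frac{e^{-t}}2.$$

This proves (b). ∎

## 5. Reducing the Rayleigh channel to independent channels

The difficulty in a converse is that conditioning on the output makes the users' inputs dependent. We avoid this by simulating the output exactly from separate Poisson observations of the users. We then show that these observations carry little information.

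For two laws $P,P'$, let $\mathrm{BC}(P,P')=\int\sqrt{dP\,dP'}$. We use the standard testing inequalities [11, Chapter 2]: the two error probabilities of any test between $P$ and $P'$ sum to at least

$$\int\min(dP,dP')\ \ge\ \tfrac12\mathrm{BC}(P,P')^2\ \ge\ \tfrac12e^{-\mathrm{KL}(P\|P')}.\tag{7}$$

Fix an $(\varepsilon,t)$-accurate scheme with $M$ slots on the Rayleigh channel, and put

$$\nu=M\rho^2/Q.$$

From here on, implied constants may depend on $\rho_0$ when $\rho\le\rho_0$ is assumed. Otherwise they are absolute.

**Lemma 4.** Let $1\le J\le\lceil K/2\rceil$ be an integer. There are a random variable $\Omega$ and $J$ binary-input channels $(P_{j,0},P_{j,1})$, determined by $\Omega$, with the following properties.

Let $b\in\{0,1\}^J$. The law of $\Omega$ does not depend on $b$. An observer who sees $\Omega$ and conditionally independent samples from $P_{1,b_1},\dots,P_{J,b_J}$ can estimate $\sum_jb_j$ with accuracy $\varepsilon$ and failure probability at most $e^{-t}$, for every $b$.

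Moreover, the numbers $\delta_j=-\log\mathrm{BC}(P_{j,0},P_{j,1})$ satisfy

$$\mathbb E\sum_j\delta_j\lesssim\nu J(1+J/Q)\qquad\text{if }\rho\le\rho_0,\tag{8}$$

$$\mathbb E\sum_j\min(1,\delta_j)\le16MJ/K\qquad\text{for every }\rho.\tag{9}$$

*Proof.* **Construction.** Let $\omega$ be all the randomness of the scheme, private or shared. Choose a uniformly random set $\mathcal J$ of $J$ *hidden* users, and assign them the bits $b$ in order. Give the other users independent uniform bits. We index all bits by users from now on. Let $\Gamma_1,\dots,\Gamma_M$ be independent exponential variables of mean 1. Set

$$\Omega=\big(\omega,\ \mathcal J,\ (b_k)_{k\notin\mathcal J},\ (\Gamma_m)_m\big).$$

Fix $\omega$ and one slot, and drop the slot index. For $i\in\{0,1\}$, let $q_k(i)\in[0,\rho]$ be $\rho$ times the power that user $k$ sends on input $i$. Define

$$a_k=\max_iq_k(i),\qquad \hat a=\sum_{k\in\mathcal J}a_k,\qquad v=1+\sum_{k\notin\mathcal J}q_k(b_k).$$

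Given $\omega$ and the inputs, the slots are independent. In each slot, $\rho|Y|^2/2$ is exponential with mean $v+\sum_{k\in\mathcal J}q_k(b_k)$, and the phase of $Y$ is independent and uniform.

If $\hat a=0$, the observer can simulate the slot from $\Omega$ alone. Otherwise, the channel of hidden user $k$ outputs an independent count

$$N_k\sim\mathrm{Poisson}\big(\Gamma r_k(b_k)\big),\qquad r_k(i)=\frac{a_k}{\hat a}+\frac{2q_k(i)}v .$$

The full output of that channel is the list of its counts over all slots.

Put $r=\sum_{k\in\mathcal J}r_k(b_k)$. The observer draws a Gamma variable $X$ with shape $1+\sum_kN_k$ and scale 1. Averaging over the counts and $\Gamma$, we get for $z\ge0$

$$\mathbb Ee^{-zX}=\frac1{1+z}\,\mathbb E\exp\Big(-\frac{\Gamma rz}{1+z}\Big)=\frac1{1+z(1+r)} .$$

So $vX/2$ is exponential with mean $v(1+r)/2=v+\sum_{k\in\mathcal J}q_k(b_k)$. The observer can therefore simulate the channel output exactly. It then runs the decoder and subtracts the known bits.

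**The contribution of one slot.** Poisson laws with means $\mu,\mu'$ satisfy

$$-\log\mathrm{BC}=\tfrac12(\sqrt\mu-\sqrt{\mu'})^2\le\min\Big\{\frac{|\mu-\mu'|}2,\ \frac{(\mu-\mu')^2}{8\min(\mu,\mu')}\Big\}.$$

The quantity $-\log \mathrm{BC}$ adds over independent slots. Since $|r_k(0)-r_k(1)|\le2a_k/v$ and $r_k(i)\ge a_k/\hat a$, our slot contributes to $\delta_k$ at most

$$\Gamma\min\Big\{\frac{a_k}v,\ \frac{a_k\hat a}{2v^2}\Big\}.\tag{10}$$

**Interference from the known users.** Let $\psi(z)=\sum_{k=1}^K(1-e^{-za_k})$ for $z\ge0$. Condition on $I\subseteq\mathcal J$, where $I$ is a set of one or two users and $|I|\le J$.

The known users form a uniformly random subset of $[K]\setminus I$ of size $K-J\ge(K-|I|)/2$. Each known user contributes $a_k$ to $v$ with probability at least $1/2$, independently of the others.

Maclaurin's inequality says that the mean product over the $j$-element subsets of a list of nonnegative numbers is at most the $j$th power of their average. Apply it to the numbers $1-\frac12(1-e^{-za_k})$, $k\notin I$. This gives

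$$\mathbb E[e^{-zv}\mid I\subseteq\mathcal J]\le\exp\Big(-z-\frac14\sum_{k\notin I}(1-e^{-za_k})\Big)\le2e^{-z-\psi(z)/4}.\tag{11}$$

**Proof of (8).** Put $a=\sum_{k=1}^Ka_k\le K\rho$. Since $1-e^{-z}\ge z/(1+z)$, we have $\psi(z)\ge a\min(z,1)/(1+\rho_0)$. Using $v^{-2}=\int_0^\infty ze^{-zv}\,dz$ and (11), we get

$$\mathbb E[v^{-2}\mid I\subseteq\mathcal J]\lesssim(1+a)^{-2}.$$

One given user is hidden with probability $J/K$. Two given users are both hidden with probability at most $(J/K)^2$. Also $\sum_ka_k^2\le\rho a$ and $a/(1+a)\le K\rho/Q$. Expanding $\hat a^2$ therefore gives

$$\mathbb E\frac{\hat a^2}{v^2}\lesssim\frac{(J/K)\rho a+(J/K)^2a^2}{(1+a)^2}\le\rho^2\Big(\frac JQ+\frac{J^2}{Q^2}\Big).$$

Sum the second bound in (10) over hidden users and slots, and average over $\omega$. This proves (8).

**Proof of (9).** We have $\mathbb E_\Gamma\min(1,\Gamma a_k/v)\le\min(1,a_k/v)\le2a_k/(a_k+v)$. By (11),

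$$\mathbb E\sum_{k\in\mathcal J}\frac{a_k}{a_k+v}\le\frac{2J}K\int_0^\infty\sum_{k=1}^Ka_ke^{-za_k}\,e^{-\psi(z)/4}\,dz=\frac{2J}K\int_0^\infty\psi'(z)e^{-\psi(z)/4}\,dz\le\frac{8J}K.$$

The function $\min(1,\cdot)$ is subadditive on $[0,\infty)$. Summing over slots and averaging over $\omega$ proves (9). ∎

## 6. Proof of Theorem 3

### The upper bound

On the Rayleigh channel, $\beta=\kappa=1$ and $\|B\|^2=\sigma^2=1/\rho$.

Theorem 1(b) applies with $L_*=Q/\rho$ and $V_*=2Q/\rho$. Since $\varepsilon\le Q/\rho$, it gives $M^*\lesssim Q^2t/(\rho^2\varepsilon^2)$.

In Theorem 2(b), take $s=\min(K,\lceil1/\rho\rceil)$. Then $G\le Q$ and $w\le(\rho_0+2)^2/\rho^2$. This gives the second term of the minimum.

### The lower bounds

We may assume $t\ge9$. Otherwise, repeat the scheme a constant number of times and take the median. This raises $t$ to 9, and both claimed lower bounds are nondecreasing in $t$.

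**Step 1: testing two biases.** We show that, for every $\rho$, the channels of Lemma 4 satisfy

$$\mathbb E\sum_j\min(1,\delta_j)\gtrsim J\min\{1,Jt/\varepsilon^2\}\qquad\text{if }J\ge\max(8\varepsilon,576).\tag{12}$$

Put

$$\varepsilon'=\max(\varepsilon,3\sqrt J),\qquad t'=\min(t,\varepsilon'^2/J),\qquad\alpha=2\varepsilon'/J.$$

Then $t'\ge9$ and $\alpha\le1/4$. Consider two hypotheses, under which the hidden bits are independent with mean $\frac12+\alpha$ or $\frac12-\alpha$. Their sum has mean $J/2\pm2\varepsilon'$. By Hoeffding's inequality and the accuracy of the estimate, comparing the estimate with $J/2$ errs with probability at most $2e^{-t'}$ under each hypothesis.

Given $\Omega$, the outputs are independent with laws

$$P_j^\pm=(\tfrac12\pm\alpha)P_{j,1}+(\tfrac12\mp\alpha)P_{j,0}.$$

Bound KL by $\chi^2$ and use $P_j^-\ge(P_{j,0}+P_{j,1})/4$. With sums taken over outputs,

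$$\mathrm{KL}(P_j^+\|P_j^-)\le16\alpha^2\sum\frac{(P_{j,1}-P_{j,0})^2}{P_{j,1}+P_{j,0}}\le32\alpha^2\sum\big(\sqrt{P_{j,1}}-\sqrt{P_{j,0}}\big)^2=64\alpha^2(1-e^{-\delta_j}).$$

The chain rule and (7) now give

$$t'-\log8\le64\alpha^2\,\mathbb E\sum_j\min(1,\delta_j).$$

Since $Jt'/\varepsilon'^2=\min\{1,Jt/\varepsilon^2\}$, this proves (12).

**Proof of Theorem 3(b).** Take $J=\lceil K/2\rceil$, which is at least $8\varepsilon$. If $J\ge576$, combine (9) and (12). Otherwise $K$ is bounded, and it suffices that $M\ge1$. This holds because the all-zero and all-one inputs must be distinguished. ∎

For the rest of the proof, assume $\rho\le\rho_0$ and put

$$x=\frac{Qt}{\varepsilon^2},\qquad y=\frac t{1+\varepsilon}.$$

We must show that $\nu\gtrsim\min\{x,\ \log(2+x)+y\}$.

**Step 2: $\nu\gtrsim\min(x,y)$.** Take $J=\lceil2\varepsilon\rceil$ in Lemma 4. The observer distinguishes all zeros from all ones, with each error probability at most $e^{-t}$. Apply (7) conditionally on $\Omega$, and then Jensen's inequality:

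$$2e^{-t}\ge\tfrac12\,\mathbb Ee^{-2\sum_j\delta_j}\ge\tfrac12e^{-2\mathbb E\sum_j\delta_j}.$$

By (8),

$$t\lesssim\nu\,(1+\varepsilon+\varepsilon^2/Q)=\nu t\,(1/y+1/x),$$

which is the claim.

**Step 3: $\nu\gtrsim\min(1,x)$.** In this step and the next, take $J=\lceil Q/(2+2\rho_0)\rceil$. Then $J\le\lceil K/2\rceil$ and $J\asymp Q$. By (8), there is a constant $C_0$ with

$$\mathbb E\sum_j\delta_j\le C_0\nu J.\tag{13}$$

If $J\ge\max(8\varepsilon,576)$, the claim follows from (12) and (13).

Otherwise $Q\lesssim1+\varepsilon$. Then $y\ge1/2$ if $\varepsilon\le1$, and $y\gtrsim x$ if $\varepsilon>1$. In both cases the claim follows from Step 2.

**Step 4: $\log(2+x)\lesssim1+\nu+y+\log(1+1/\varepsilon)$.** We show that, unless $\nu$ is large, so many bits remain completely unknown that their sum cannot be estimated. Anti-concentration of the unlearned bits is also used in communication lower bounds for approximate sums [12].

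By (7), the common mass $e_j=\sum\min(P_{j,0},P_{j,1})$ is at least $\frac12e^{-2\delta_j}$. Channel $j$ can be simulated from a channel that erases its input with probability $e_j$ and otherwise reveals it. On an erasure, sample from the common part of the two laws. Otherwise, sample from the remaining part of $P_{j,b_j}$. We give the observer the outputs of these erasure channels, and we let the hidden bits be independent and uniform.

By (13) and Markov's inequality, $\sum_j\delta_j\le2C_0\nu J$ with probability at least $1/2$. On that event, Jensen's inequality gives

$$\sum_je_j\ge\tfrac12Je^{-4C_0\nu}.$$

Let $h=\lceil\varepsilon\rceil$, and let $n_0$ be the least even integer with $n_0\ge8h+32h^2/t$. Suppose that $Je^{-4C_0\nu}\ge4n_0$. Given $\Omega$, the erasures are independent. On the event above, their expected number is at least $2n_0\ge16$. By Chebyshev's inequality, at least $n_0$ bits are erased with overall probability at least $1/4$.

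When this happens, reveal all bits except the first $n_0$ erased ones. The erasure pattern is independent of the bits. So, given everything observed, the sum $X$ of the remaining bits is $\mathrm{Bin}(n_0,\frac12)$.

We use the following bound [13, Proposition 7.3.2]: for even $n_0$ and an integer $0\le h\le n_0/8$,

$$\mathbb P(X\ge n_0/2+h)\ge\tfrac1{15}e^{-16h^2/n_0}.$$

By symmetry, any estimate of $X$ misses by at least $\varepsilon$ with at least this probability. Hence $e^{-t}\ge e^{-t/2}/60$, which is false for $t\ge9$.

Therefore $J<4n_0e^{4C_0\nu}$, and so $Q\lesssim e^{4C_0\nu}(h+h^2/t)$. Multiplying by $t/\varepsilon^2$ gives

$$x\lesssim e^{4C_0\nu}(h/\varepsilon)^2(1+t/h)\le e^{4C_0\nu}(1+1/\varepsilon)^2(1+2y).$$

Taking logarithms proves the claim.

**Step 5: $\log(1+1/\varepsilon)\lesssim1+\nu$.** We may assume $\varepsilon\le1/2$. Return to the original scheme, and let the inputs be independent and uniform on $2\varepsilon\mathbb Z\cap[0,1]$. Given the other inputs $u_{-k}$, a successful estimate determines $u_k$. By Fano's inequality, for every $k$,

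$$I(u_k;Y\mid u_{-k},\omega)\ge\tfrac12\log\frac1{2\varepsilon}-\log2.\tag{14}$$

This mutual information is at most the expected KL divergence of the output law from the output law with user $k$ silent. In one slot, put $q_k=\rho|x_k(m)|^2$ and $\bar v=1+\sum_kq_k$, so that $\bar v\le Q$. The divergence in that slot is

$$z_k-\log(1+z_k)\le\frac{z_k^2}2,\qquad\text{where } z_k=\frac{q_k}{\bar v-q_k}\le(1+\rho_0)\frac{q_k}{\bar v}.$$

Moreover,

$$\sum_k\frac{q_k^2}{\bar v^2}\le\rho\,\frac{\bar v-1}{\bar v}\le\frac{K\rho^2}Q .$$

So the average over $k$ of the left side of (14) is $O(M\rho^2/Q)=O(\nu)$. This proves the claim.

**Conclusion.** If $x\le\max(1,y)$, Steps 2 and 3 give $\nu\gtrsim x$. Otherwise they give $\nu\gtrsim1+y$, and then Steps 4 and 5 give $\nu\gtrsim\log(2+x)+y$. Since $M=\nu Q/\rho^2$, Theorem 3(a) follows. ∎
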